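# Estimating mixing coefficients at every lag for all ergodic processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khaleghi and Lugosi showed that $\sum_m\alpha(m)$ and $\sum_m\beta(m)$ can be consistently estimated from one path of a stationary ergodic process. Yao recently did the same for $\sum_m\phi(m)$. Both papers recover individual coefficients only when the sum is finite. We remove this restriction. For each of the $\alpha,\beta,\rho,\phi,\psi$ and information coefficients, we construct an estimator that converges almost surely at every lag, for every stationary ergodic process. It is also eventually a lower bound at all lags simultaneously. Hence every monotone lower semicontinuous functional of the coefficients can be estimated, and every prescribed upper bound on them can be tested. The method also extends the Marton–Shields theorem on empirical block distributions from $\beta$-mixing to $\alpha$-mixing processes.

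## 1. Introduction

Let $X=(X_t)_{t\in\mathbb Z}$ be a stationary ergodic process with values in a standard Borel space $S$. We observe $X_1^n=(X_1,\dots,X_n)$. For finite-valued random variables $U,V$ with joint law $(p_{uv})$, put

$$
\begin{aligned}
\alpha(U,V)&=\max|P(A\cap B)-P(A)P(B)|, & \beta(U,V)&=\tfrac12\sum|p_{uv}-p_{u\cdot}p_{\cdot v}|,\\
\phi(U,V)&=\max|P(B\mid A)-P(B)|, & \rho(U,V)&=\sup_{f,g}|\mathrm{Corr}(f(U),g(V))|,\\
\psi(U,V)&=\max\Big|\frac{P(A\cap B)}{P(A)P(B)}-1\Big|, & I(U,V)&=\sum p_{uv}\log\frac{p_{uv}}{p_{u\cdot}p_{\cdot v}}.
\end{aligned}
$$

The maxima are over $A\in\sigma(U)$ and $B\in\sigma(V)$ of positive probability. Correlation with a constant is $0$, and logarithms are natural. The letter $c$ denotes any of these six coefficients.

Let $\mathcal F^-=\sigma(X_t:t\le0)$ and $\mathcal F_m=\sigma(X_t:t\ge m)$. For $m\ge1$, let $c(m)$ be the supremum of $c(U,V)$ over finite-valued $\mathcal F^-$-measurable $U$ and $\mathcal F_m$-measurable $V$. These are the usual mixing coefficients [3], and $I(1)$ is also called the excess entropy. The sequence $c(m)$ is nonincreasing with values in $[0,\bar c]$, where

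$$\bar\alpha=\tfrac14,\qquad \bar\beta=\bar\phi=\bar\rho=1,\qquad \bar\psi=\bar I=\infty .$$

### Previous results

* Khaleghi and Lugosi [7] give strongly consistent estimators of $\sum_m\alpha(m)$ and $\sum_m\beta(m)$ for all stationary ergodic processes. Their estimators of individual coefficients, and their tests of rate functions, assume summability.
* Yao [13] answered their question about $\phi$ by estimating $\sum_m\phi(m)$ for all stationary ergodic processes. That paper obtains individual $\phi(m)$ when the sum is finite, and explicitly does not claim this under ergodicity alone. Its Section 2 records that Khaleghi, and Karagulyan and Alquier, have raised estimation of the $\phi$-coefficients as an open problem.
* McDonald, Shalizi and Schervish [10] state consistency in probability of a histogram estimator of $\beta(m)$ for $\beta$-mixing processes with smooth densities. Grünewälder and Khaleghi [5] obtain rates for geometrically ergodic Markov processes.
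* Marton and Shields [9] consider finite-alphabet $\beta$-mixing (weak Bernoulli) processes of entropy rate $h$. They show that the empirical law of blocks of length at most $(\log n)/(h+\varepsilon)$ is almost surely consistent in total variation. This gives an estimator of $\beta(m)$ on that class.

### New results

**Theorem 1.** *For each $c\in\{\alpha,\beta,\rho,\phi,\psi,I\}$, the statistics $\hat c_n(m)$ defined in (2) below, which depend only on $X_1^n$, have the following property. For every stationary ergodic process, almost surely:*

1. *$\hat c_n(m)\to c(m)$ in $[0,\infty]$ for every $m\ge1$;*
2. *there is $n_0$ such that $\hat c_n(m)\le c(m)$ for all $n\ge n_0$ and all $m\ge1$.*

To my knowledge, part 1 was not known for any of the six coefficients at any lag. Part 2 allows us to pass to functionals of the whole sequence.

**Corollary 2.** *Let $\Phi:[0,\infty]^{\mathbb N}\to[0,\infty]$ be coordinatewise nondecreasing and lower semicontinuous in the product topology. For every stationary ergodic process, almost surely:*

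1. *$\Phi(\hat c_n)\to\Phi(c)$.*
2. *If $w_m>0$ and $\sum_m w_mc(m)<\infty$, then $\sum_m w_m|\hat c_n(m)-c(m)|\to0$.*
3. *For any threshold $\gamma$, the test that accepts "$\Phi(c)\le\gamma$" when $\Phi(\hat c_n)\le\gamma$ errs only finitely often.*
4. *For any sequence $\gamma(m)\in[0,\infty]$, the test that accepts "$c(m)\le\gamma(m)$ for all $m$" when $\hat c_n(m)\le\gamma(m)$ for all $m$ errs only finitely often.*

*Proof.* Lower semicontinuity and Theorem 1(1) give $\liminf\Phi(\hat c_n)\ge\Phi(c)$. Monotonicity and Theorem 1(2) give $\Phi(\hat c_n)\le\Phi(c)$ eventually. This proves 1 and 3. Part 2 is dominated convergence, and part 4 is immediate from Theorem 1. ∎

The choice $\Phi(c)=\sum_m c(m)$ recovers the main results of [7] and [13]. Other choices are $\sum_m m^a c(m)^p$ with $p>0$, and $\sup\{m:c(m)>\varepsilon\}$. The latter is a mixing time for $\varepsilon>0$ and the order of $m$-dependence for $\varepsilon=0$.

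For $\alpha$ and $\beta$, the ordinary plug-in estimator is also universally consistent. To state this, we need some notation.

Embed $S$ measurably in $\{0,1\}^{\mathbb N}$, let $q_\ell(x)$ be the first $\ell$ bits of $x$, and put
$$W_{\ell,L}=(q_\ell(X_1),\dots,q_\ell(X_L)).$$
Write $\mathcal L(W)$ for the law of $W$ and $\|\cdot\|$ for the $\ell^1$ norm. If $p$ is a law on strings of length $L$, let $c_m(p)$ be the coefficient, under $p$, between letters $1,\dots,\lfloor L/2\rfloor$ and letters $\lfloor L/2\rfloor+m,\dots,L$. Set $c_m(p)=0$ for $m>L/2$.

Call $X$ **saturated** if $c(m)=\bar c$ for all six coefficients and all $m$. Every $\alpha$-mixing process is unsaturated, however slowly it mixes.

**Theorem 3.** *Let $X$ be stationary and ergodic, and consider either of the following cases.*

* *(a) $S$ is finite, $X$ has entropy rate $h$, and $B_n=X_1^{L_n}$ with $L_n\le(\log n)/(h+\varepsilon)$ for some $\varepsilon>0$.*
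* *(b) $B_n=W_{\ell_n,L_n}$, where $\ell_n,L_n$ are nondecreasing and unbounded and $\ell_nL_n=o(\log n)$.*

*Let $\hat P_n$ be the sliding-window empirical law of $B_n$ computed from $X_1^n$.*

1. *If $X$ is unsaturated, then $\|\hat P_n-\mathcal L(B_n)\|\to0$ almost surely.*
2. *Whether or not $X$ is saturated, if $L_n\to\infty$, then almost surely $\alpha_m(\hat P_n)\to\alpha(m)$ and $\beta_m(\hat P_n)\to\beta(m)$ for every $m$.*

In case (a), part 1 extends the Marton–Shields theorem to all finite-alphabet $\alpha$-mixing processes, a strictly larger class [3, §§2.5–2.6]. The threshold is sharp. If $L_n\ge(\log n)/(h-\varepsilon)$ with $0<\varepsilon<h$, the distance tends to $2$ by the Shannon–McMillan theorem, because $\hat P_n$ is supported on at most $n$ strings.

Section 7 shows that the inequality in Theorem 1(2) cannot be reversed, and that convergence cannot in general be uniform in $m$. All results are asymptotic. We claim neither rates nor computational efficiency.

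### Method

In [7, 13], summability gives a variance bound that prevents overestimation, and an infinite sum cannot be overestimated. A bound such as $\alpha(1)\le0.1$ gives no comparable control. We replace the variance bound by three steps.

1. In an unsaturated process, an almost invariant event that is visible from both the past and the future has probability near $0$ or $1$.
2. Consequently, at a suitable scale, the empirical law is within a known distance of the true law *conditioned on such an event*. The probability of this event tends to $1$ at an unknown rate.
3. Conditioning on such an event does not increase the coefficient, up to a known error.

Several ingredients are borrowed. Step 1 is in the spirit of the zero–one laws of Berbee and Bradley [2, 3], and uses a standard property of asymptotically invariant sets (cf. [6]). Minimizing a functional over a neighbourhood of the empirical law follows Donoho [4]. Selecting a scale by entropy increments, and the Poisson representation of the $\ell^1$ distance, are standard devices. The lower bound in Lemma 4 is the argument of [7, 13].

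## 2. The estimator and the lower bound

We use three elementary properties.

* **(P1)** $c(f(U),g(V))\le c(U,V)$ for all functions $f,g$.
* **(P2)** For fixed finite ranges, $c$ is a lower semicontinuous function of the joint law.
* **(P3)** If the joint law changes from $p$ to $p'$, then $\alpha$ and $\beta$ change by at most $2\|p-p'\|$.

For (P2), note that $\alpha,\beta,I$ are continuous. Each of $\rho,\phi,\psi$ is a supremum of nonnegative functions that are continuous on an open set and zero outside it.

We work on the path space, with shift $T$ satisfying $X_t\circ T=X_{t+1}$. An *$L$-word* is a finite-valued measurable function of $X_1^L$. Let $e_w$ be the point mass at $w$. For a function $F$ and a finite-valued $W$, put
$$\mathsf A_NF=\frac1N\sum_{i=0}^{N-1}F\circ T^i,\qquad \nu_N[W]=\mathsf A_Ne_W .$$
Thus $\nu_N[W]$ is the empirical law of $W$. If $\|F\|\le1$ pointwise, then for $i\ge0$,
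$$\|(\mathsf A_NF)\circ T^i-\mathsf A_NF\|\le\frac{2i}N,\qquad \|\mathsf A_N\mathsf A_MF-\mathsf A_NF\|\le\frac{2M}N. \tag{1}$$

**The estimator.** Let $\mathcal C_k$ be the set of laws $p$ on $(\{0,1\}^k)^{2k}$ such that
$$\|p-\nu_{2^j}[W_{k,2k}]\|\le1/k\quad\text{for some integer } j\in[k^{12},3k^{12}].$$
Given $n$, let $k$ be the largest positive integer with $2^{3k^{12}}+2k\le n$, and set
$$\hat c_n(m)=\Big(\min_{p\in\mathcal C_k}c_m(p)-\frac1k\Big)_+ . \tag{2}$$
If there is no such $k$, set $\hat c_n=0$. The minimum is attained by (P2). The estimator depends on finitely many bits of $X_1^n$, so it is measurable.

**Lemma 4.** *On a single event of probability one, the following holds for every $m$ and all sequences $a_n,b_n,\ell_n,N_n$ such that $a_n$, $b_n$, $\ell_n$ and $N_n/a_n$ tend to infinity. Let*
$$U_n=(q_{\ell_n}(X_t))_{1\le t\le a_n},\qquad V_n=(q_{\ell_n}(X_t))_{a_n+m\le t\le a_n+b_n}.$$
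*If $p_n$ are joint laws with $\|p_n-\nu_{N_n}[(U_n,V_n)]\|\to0$, then $\liminf c(p_n)\ge c(m)$.*

*Proof.* Let $Y_k$ be the pair $\big((q_k(X_t))_{-k<t\le0},\,(q_k(X_t))_{m\le t<m+k}\big)$. In the definition of $c(m)$, the variables $U$ and $V$ are limits in probability, as $k\to\infty$, of functions of the first and second components of $Y_k$ with the same finite ranges. So (P1) and (P2) give $\sup_kc(\mathcal L(Y_k))=c(m)$.

By Birkhoff's theorem, almost surely $\nu_N[Y_k]\to\mathcal L(Y_k)$ for all $k$ and $m$. Fix $k$. For large $n$, the pair $Y_k\circ T^{a_n}$ is obtained by applying one function to $U_n$ and another to $V_n$. By (1), the image of $p_n$ under these functions is within $o(1)+2a_n/N_n$ of $\nu_{N_n}[Y_k]$. It therefore converges to $\mathcal L(Y_k)$. Now (P1) and (P2) give $\liminf c(p_n)\ge c(\mathcal L(Y_k))$. Take the supremum over $k$. ∎

## 3. Almost invariant events

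Define the *defect* of an event $E\in\mathcal F_1$ by
$$d(E)=P(E\triangle T^{-1}E)+\min_{A\in\mathcal F^-}P(E\triangle A).$$
The minimum is attained at $A=\{P(E\mid\mathcal F^-)>1/2\}$. Clearly
$$d(E^c)=d(E),\qquad d(E\cup E')\le d(E)+d(E'),\qquad P(E\triangle T^{-i}E)\le i\,P(E\triangle T^{-1}E).$$

**Lemma 5.** *Let $X$ be ergodic and unsaturated.*

1. *For every $\varepsilon>0$ there is $K<\infty$ such that $P(E)P(E^c)\le\varepsilon+Kd(E)$ for all $E\in\mathcal F_1$.*
2. *If $E_r\in\mathcal F_1$, $P(E_r)\to0$ and $\sum_rd(E_r)<\infty$, then almost surely only finitely many $E_r$ occur.*

The point of part 2 is that $\sum_r P(E_r)$ may diverge.

*Proof.* (1) Suppose not. Then there are $E_r\in\mathcal F_1$ with $d(E_r)\to0$ and $P(E_r)\to a\in(0,1)$. Every weak $L^2$ limit point of $1_{E_r}$ is $T$-invariant, so by ergodicity it is the constant $a$. Hence $P(E_r\cap F)\to aP(F)$ for every event $F$.

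Fix $m,s\ge1$ and $\xi>0$. Choosing $r_1<\dots<r_s$ successively, we can arrange that $\sum_id(E_{r_i})<\xi$ and that the law of $Z=(1_{E_{r_i}})_{i\le s}$ is within $\xi$ of $\pi_s=\mathrm{Bernoulli}(a)^{\otimes s}$. There is an $\mathcal F^-$-measurable $U\in\{0,1\}^s$ with $P(U\ne Z)<\xi$. The variable $V=Z\circ T^{m-1}$ is $\mathcal F_m$-measurable, and $P(V\ne Z)<m\xi$. Letting $\xi\to0$ and using (P2), we get $c(m)\ge c(Y,Y)$, where $Y\sim\pi_s$.

For any finite-valued $Y$ whose atoms have mass at most $b<1$, the pair $(Y,Y)$ satisfies
$$\alpha\ge\tfrac14-b^2,\qquad \beta,\phi\ge1-b,\qquad \rho=1,\qquad \psi\ge\tfrac1b-1,\qquad I\ge\log\tfrac1b. \tag{3}$$
For $\alpha$, use an event whose probability is within $b$ of $1/2$. The other bounds are immediate from the definitions.

The largest atom of $\pi_s$ tends to $0$ as $s\to\infty$. So $c(m)=\bar c$ for all $c$ and $m$, a contradiction.

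(2) Suppose $P(E_r\text{ infinitely often})=2a>0$. For each $R$, let $F_R=E_R\cup\dots\cup E_{R'}$, where $R'\ge R$ is minimal subject to $P(F_R)\ge a$. Then
$$a\le P(F_R)\le a+\sup_{r\ge R}P(E_r),\qquad d(F_R)\le\sum_{r\ge R}d(E_r).$$
Thus $P(F_R)\to a\in(0,\frac12]$ and $d(F_R)\to0$, contradicting part 1. ∎

## 4. Empirical laws are close to conditional laws

Write $H(W)$ for the Shannon entropy of a random variable and $\mathrm{Ent}(p)$ for that of a probability vector.

**Proposition 6.** *Let $X$ be ergodic and unsaturated. For each $r$, let $W_r$ be an $L_r$-word, and let $j_r,J_r,s_r$ be positive integers with $2^{j_r}\ge L_r$. Let*
$$D_r\ge H(W_r)-\mathbb E\,\mathrm{Ent}(\nu_{2^{j_r}}[W_r]),\qquad \delta_r=2(s_r+1)\sqrt{2D_r/J_r}+2^{2-s_r}.$$
*Suppose that $\eta_r>0$, $\eta_r\to0$ and $\delta_r/\eta_r^2\to0$. Then there are nonrandom powers of two $N_r\in[2^{j_r},2^{j_r+J_r+s_r}]$ and events $G_r\in\mathcal F_1$ such that:*

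1. *$P(G_r)\to1$ and $d(G_r)\le6\delta_r/\eta_r$;*
2. *for all large $r$, $\ \|\nu_{N_r}[W_r]-\mathcal L(W_r\mid G_r)\|\le\eta_r$ on $G_r$;*
3. *if $\sum_r\delta_r/\eta_r<\infty$, then almost surely $G_r$ occurs for all large $r$.*

*In particular, $\|\nu_{N_r}[W_r]-\mathcal L(W_r)\|\to0$ in probability, and almost surely under the condition in part 3.*

*Proof.* We mostly suppress the index $r$, and write $\nu_N=\nu_N[W]$.

**Step 1: choosing a scale.** Let $a_j=\mathbb E\|\nu_{2^j}-\nu_{2^{j+1}}\|$ and $H_j=\mathbb E\,\mathrm{Ent}(\nu_{2^j})$. For probability vectors $p,p'$ with midpoint $\bar p$, Pinsker's inequality gives
$$\mathrm{Ent}(\bar p)-\tfrac12\mathrm{Ent}(p)-\tfrac12\mathrm{Ent}(p')=\tfrac12\mathrm{KL}(p\,\|\,\bar p)+\tfrac12\mathrm{KL}(p'\,\|\,\bar p)\ge\tfrac12\|p-\bar p\|^2 .$$
Since $\nu_{2N}=\frac12(\nu_N+\nu_N\circ T^N)$, stationarity gives $a_j^2\le2(H_{j+1}-H_j)$. Concavity gives $H_j\le H(W)$. Hence $\sum_{j\ge j_r}a_j^2\le2D$.

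By Cauchy–Schwarz, any $J$ consecutive terms $a_j$ with $j\ge j_r$ have sum at most $\sqrt{2DJ}$. So some $j\in[j_r,j_r+J)$ satisfies
$$a_j+\dots+a_{j+s}\le(s+1)\sqrt{2D/J}.$$
Put $M=2^j$, $N=2^{j+s}$, $\nu=\nu_N$ and $\nu^-=\nu\circ T^{-N-L}$. Then $\nu$ is $\mathcal F_1$-measurable and $\nu^-$ is $\mathcal F^-$-measurable.

We have $\mathbb E\|\nu_M-\nu\|\le a_j+\dots+a_{j+s-1}$. By stationarity and (1),
$$\mathbb E\|\nu-\nu^-\|=\mathbb E\|\nu\circ T^{N+L}-\nu\|\le2a_{j+s}+2L/N .$$
Also $\|\nu-\nu\circ T\|\le2/N$ and $L\le M=2^{-s}N$. Therefore
$$\mathbb E\|\nu_M-\nu\|+\mathbb E\|\nu-\nu^-\|+M\,\mathbb E\|\nu-\nu\circ T\|\le\delta. \tag{4}$$

**Step 2: concentration around a nonrandom vector.** Let $\mathcal W$ be the range of $W$. Let $\Pi$ be a Poisson process on $\mathcal W\times[0,1]$, independent of $X$, with intensity $\eta^{-1}$ times the product of counting and Lebesgue measure. For a probability vector $p$, put
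$$\chi(p)=(-1)^{\#\{(w,u)\in\Pi\,:\,u<p(w)\}}.$$
The number of points counted for exactly one of $p,p'$ is Poisson with mean $\|p-p'\|/\eta$. Consequently
$$\mathbb E_\Pi[\chi(p)\chi(p')]=e^{-2\|p-p'\|/\eta},\qquad P_\Pi(\chi(p)\ne\chi(p'))\le\|p-p'\|/\eta .$$

Fix $\Pi$, let $E=\{\chi(\nu)=1\}$, and let $\nu'$ be an independent copy of $\nu$. Then
$$4P(E)P(E^c)=1-\mathbb E[\chi(\nu)\chi(\nu')],$$
$$d(E)\le P(\chi(\nu)\ne\chi(\nu\circ T))+P(\chi(\nu)\ne\chi(\nu^-)).$$
Apply Lemma 5(1), average over $\Pi$ and use (4). This gives
$$\mathbb E\big[1-e^{-2\|\nu-\nu'\|/\eta}\big]\le4\varepsilon+4K\delta/\eta .$$
Here $K$ does not depend on $r$. Since $\delta/\eta\to0$ and $\varepsilon$ is arbitrary, the left side tends to $0$. By Fubini's theorem, there are nonrandom probability vectors $p=p_r$ such that $\|\nu-p\|/\eta\to0$ in probability.

**Step 3: the event $G$.** Let $f=\|\nu-p\|$ and $f^-=\|\nu^--p\|$. For real random variables $g,g'$,
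$$\int_{\mathbb R} P(\{g\le u\}\triangle\{g'\le u\})\,du=\mathbb E|g-g'|.$$
By (4), $M\,\mathbb E|f-f\circ T|+\mathbb E|f-f^-|\le\delta$. So there is $u\in[\eta/6,\eta/3]$ for which $G=\{f\le u\}$ satisfies
$$M\,P(G\triangle T^{-1}G)+P(G\triangle\{f^-\le u\})\le6\delta/\eta. \tag{5}$$
Step 2 gives $P(G)\to1$. This proves part 1. Part 3 follows from Lemma 5(2) applied to the events $G_r^c$.

**Step 4: identifying the centre.** By stationarity, $\mathbb E[1_Ge_W]=\mathbb E[1_{T^{-i}G}\,e_{W\circ T^i}]$ for every $i$. Averaging over $0\le i<M$ and using (5), we get
$$\|\mathbb E[1_Ge_W]-\mathbb E[1_G\nu_M]\|\le\frac1M\sum_{i<M}P(G\triangle T^{-i}G)\le6\delta/\eta .$$
Together with (4), this gives
$$\|\mathcal L(W\mid G)-\mathbb E[\nu\mid G]\|\le\frac{6\delta/\eta+\delta}{P(G)}=o(\eta).$$
On $G$, both $\nu$ and $\mathbb E[\nu\mid G]$ lie within $\eta/3$ of $p$. This proves part 2.

The final assertion follows from $\|\mathcal L(W\mid G)-\mathcal L(W)\|\le2P(G^c)$. ∎

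## 5. Proof of Theorem 1

Proposition 6 gives no rate for $P(G_r^c)$, so we cannot absorb it into the penalty in (2). The next lemma shows that the resulting bias has a favourable sign.

**Lemma 7.** *Let $c\in\{\alpha,\beta,I\}$ and $b<\bar c$. There is $\varepsilon_0\in(0,1)$, depending only on $c$ and $b$, with the following property. Let $U,V$ be finite-valued, let $G$ be an event with $P(G^c)\le\varepsilon_0$, and let $Z=1_G$. Put*
$$c^*=c((U,Z),(V,Z)),\qquad c_G=c(\mathcal L(U,V\mid G)).$$
*If $c^*\le b$, then $c_G\le c^*$.*

*Proof.* Let $\varepsilon=P(G^c)$. The case $\varepsilon=0$ is trivial. For small $\varepsilon>0$ we show that
$$c^*\ge(1-\varepsilon)c_G+\varepsilon\kappa\quad\text{for some }\kappa\ge\min(b,c_G). \tag{6}$$
This suffices. If $\kappa\ge c_G$, the conclusion is immediate. If $\kappa\ge b\ge c^*$, then $(1-\varepsilon)c^*\ge(1-\varepsilon)c_G$.

*The coefficient $I$.* We have
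$$I^*=H(Z)+I(U,V\mid Z)\ge\varepsilon\log(1/\varepsilon)+(1-\varepsilon)I_G.$$
Take $\kappa=\log(1/\varepsilon)$, which exceeds $b$ for small $\varepsilon$.

*The coefficient $\beta$.* Apply the identity $1-\beta=\sum\min(p_{uv},p_{u\cdot}p_{\cdot v})$ to the pair $((U,Z),(V,Z))$. Cells with different $Z$-values contribute $0$. Cells with both values $0$ contribute at most $\varepsilon^2$ in total. Cells with both values $1$ contribute at most $(1-\varepsilon)(1-\beta_G)$. So (6) holds with $\kappa=1-\varepsilon$, which exceeds $b$ for small $\varepsilon$.

*The coefficient $\alpha$.* Let $Q=P(\cdot\mid G)$. Choose $A\in\sigma(U)$ and $B\in\sigma(V)$ with $Q(A\cap B)-xy=\alpha_G$, where $x=Q(A)$ and $y=Q(B)$. Complementing both events if necessary, assume $x+y\ge1$. By symmetry, assume $x\le y$, so that $y\ge1/2$. The events $A\cap G$ and $B\cap G$ give
$$\alpha^*\ge(1-\varepsilon)(xy+\alpha_G)-(1-\varepsilon)^2xy=(1-\varepsilon)\alpha_G+\varepsilon\kappa,\qquad \kappa=(1-\varepsilon)xy .$$
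If $y\ge1/(2-\varepsilon)$, then $\kappa\ge x(1-y)\ge\alpha_G$. Otherwise $1/2\le y<1/(2-\varepsilon)$, and
$$\kappa\ge(1-\varepsilon)y(1-y)\ge\frac{(1-\varepsilon)^2}{(2-\varepsilon)^2}.$$
This exceeds $b$ for small $\varepsilon$, because $b<1/4$. ∎

**Proof of Theorem 1.** Lemma 4, applied to the minimizers in (2), gives $\liminf_n\hat c_n(m)\ge c(m)$ for all $m$, almost surely. So it suffices to prove part 2.

The inequality $\hat c_n(m)\le c(m)$ is automatic when $c(m)=\bar c$, and also when $m>k$. We may therefore assume that there is a least $m_0$ with $c(m_0)<\bar c$, and consider only $m_0\le m\le k$. In particular, $X$ is unsaturated.

Apply Proposition 6, indexed by $k$, to $W_k=W_{k,2k}$ with
$$j_k=J_k=k^{12},\qquad s_k=k,\qquad D_k=2k^2,\qquad \eta_k=1/(2k).$$
This choice of $D_k$ is allowed because $W_k$ takes at most $2^{2k^2}$ values. We have $\delta_k=O(k^{-4})$, so all the hypotheses hold, including that of part 3.

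Write $\varepsilon_k=P(G_k^c)$ and $Q_k=\mathcal L(W_k\mid G_k)$. Then $\varepsilon_k\to0$ and $d(G_k)=O(k^{-3})$. Almost surely, for all large $k$,
$$\|\nu_{N_k}[W_k]-Q_k\|\le\frac1{2k}. \tag{7}$$
Moreover, $N_k$ is one of the scales used to define $\mathcal C_k$.

**Case $c\in\{\rho,\phi,\psi\}$.** We claim that $\varepsilon_k=O(k^{-3})$. Otherwise, along a subsequence, $\varepsilon_k>0$ and $d(G_k)=o(\varepsilon_k)$. Let $A_k\in\mathcal F^-$ be a best approximation to $G_k^c$, and let $A_k'=T^{-(m_0-1)}G_k^c\in\mathcal F_{m_0}$. Each of $P(A_k)$, $P(A'_k)$ and $P(A_k\cap A'_k)$ is then $(1+o(1))\varepsilon_k$. Since $\varepsilon_k\to0$,
$$\mathrm{Corr}(1_{A_k},1_{A'_k})\to1,\qquad P(A'_k\mid A_k)-P(A'_k)\to1,\qquad \frac{P(A_k\cap A'_k)}{P(A_k)P(A'_k)}\to\infty .$$
This contradicts $c(m_0)<\bar c$ and proves the claim.

Hence $\|Q_k-\mathcal L(W_k)\|=O(k^{-3})$. By (7), almost surely $\mathcal L(W_k)\in\mathcal C_k$ for all large $k$. Since $c_m(\mathcal L(W_k))\le c(m)$ for every $m$, part 2 follows.

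**Case $c\in\{\alpha,\beta,I\}$.** Let $U$ consist of letters $1,\dots,k$ of $W_k$, and $V$ of letters $k+m,\dots,2k$. Let $Z=1_{G_k}$ and $Z^+=Z\circ T^{2k}$. Let $Z^-$ be the indicator of a best approximation to $G_k$ in $\mathcal F^-$. Then
$$\theta_k:=P(Z\ne Z^-)+P(Z\ne Z^+)\le2k\,d(G_k)=O(k^{-2}).$$
The pair $(U,Z^-)$ depends only on times up to $k$, and $(V,Z^+)$ only on times from $k+m$ on. By stationarity,
$$c((U,Z^-),(V,Z^+))\le c(m).$$

Now replace $Z^-$ and $Z^+$ by $Z$. By (P3), this increases $\alpha$ or $\beta$ by at most $4\theta_k$. By the chain rule, it increases $I$ by at most $H(Z\mid Z^-)+H(Z\mid Z^+)$. This is $O(k^{-2}\log k)$ by Fano's inequality for binary variables. Thus, for all large $k$ and simultaneously for all $m_0\le m\le k$,
$$c((U,Z),(V,Z))\le c(m)+1/k .$$

Fix $b$ with $c(m_0)<b<\bar c$. For large $k$ we have $\varepsilon_k\le\varepsilon_0$, and $c(m)+1/k\le b$ for all $m\ge m_0$. Lemma 7 then gives
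$$c_m(Q_k)\le c(m)+1/k\qquad(m_0\le m\le k).$$
By (7), almost surely $Q_k\in\mathcal C_k$ for all large $k$. Part 2 now follows from (2). ∎

## 6. Proof of Theorem 3

We need a version of the Ornstein–Weiss entropy estimation theorem [11], and include a proof.

**Lemma 8.** *Let $S$ be finite and let $X$ be ergodic with entropy rate $h$. If $K\to\infty$ and $\liminf(\log N)/K>h$, then*
$$H(X_1^K)-\mathbb E\,\mathrm{Ent}(\nu_N[X_1^K])=o(K).$$

*Proof.* Let $Y=X_1^K$ and $e=\mathbb E\,\mathrm{Ent}(\nu_N[Y])$. Since $e\le H(Y)=Kh+o(K)$, it suffices to show that $e\ge Kh-o(K)$.

Fix $h'$ with $h<h'<\liminf(\log N)/K$. By the Shannon–McMillan theorem, there is a set $\mathcal T$ of at most $\exp(Kh')$ strings with $P(Y\in\mathcal T)\to1$. Let $Y'=Y$ if $Y\in\mathcal T$, and $Y'=*$ otherwise. Then $H(Y\mid Y')=o(K)$.

The random vector $\Theta=\nu_N[Y']$ takes at most $(N+1)^{|\mathcal T|+1}$ values, so $H(\Theta)=o(N)$. Given $\Theta$, the conditional laws of $Y'\circ T^i$, $0\le i<N$, have average $\Theta$. By concavity,
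$$\frac1N\sum_{i<N}H(Y\circ T^i\mid\Theta)\le\mathbb E\,\mathrm{Ent}(\Theta)+o(K)\le e+o(K).$$
So the sum over some residue class of $i$ modulo $K$ is at most $(N/K)(e+o(K))$. The blocks in that class cover $X_K,\dots,X_N$. Hence
$$(N-K)h\le H(X_K,\dots,X_N)\le o(N)+(N/K)(e+o(K)).$$
Since $K=o(N)$, this gives $e\ge Kh-o(K)$. ∎

**Proof of part 1.** We apply Proposition 6 twice. The first application gives convergence in probability. The second, to a binary word, upgrades it to almost sure convergence.

Let $t_r=r^6$, and say that $n$ is in *stage $r$* if $2^{t_r}\le n<2^{t_{r+1}}$. Define a $K_r$-word $Y_r$ and a constant $\lambda$ as follows.

* In case (a), let $Y_r=X_1^{K_r}$ with $K_r=\lfloor t_{r+1}\log2/(h+\varepsilon)\rfloor$. Choose $\lambda\in(h/(h+\varepsilon),1)$.
* In case (b), let $Y_r=B_{2^{t_{r+1}}}$, let $K_r$ be its length, and let $\lambda=1/2$.

For every $n$ in stage $r$, the word $B_n$ is a function of $Y_r$. Put $j_r=\lceil\lambda t_r\rceil$ and $J_r=\lceil(1-\lambda)t_r/5\rceil$. For large $r$ we have $2^{j_r}\ge K_r$. Also
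$$D_r:=H(Y_r)-\mathbb E\,\mathrm{Ent}(\nu_{2^{j_r}}[Y_r])=o(J_r).$$
In case (a) this follows from Lemma 8, since $(\log2^{j_r})/K_r\to\lambda(h+\varepsilon)>h$. In case (b) it follows from $H(Y_r)=o(t_r)$.

*First application.* Choose $s_r\le J_r$ tending to infinity so slowly that $\delta_r\to0$, and take $\eta_r=\delta_r^{1/3}$. Proposition 6 gives $N_r\le2^{j_r+2J_r}$ such that
$$g_r:=\|\nu_{N_r}[Y_r]-\mathcal L(Y_r)\|\to0\quad\text{in probability}.$$

*Second application.* Fix $\xi>0$. The indicator $Z_r=1\{g_r>\xi\}$ is an $(N_r+K_r)$-word, and $\mathbb EZ_r\to0$. Apply Proposition 6 to $Z_r$ with
$$(j,J,s,D,\eta)=(j_r+2J_r+1,\ J_r,\ r,\ \log2,\ r^{-1/2}).$$
Now $\delta=O(r^{-2})$, so $\delta/\eta^2\to0$ and $\sum_r\delta/\eta<\infty$. We obtain integers $N'_r$ with
$$N_r\le N_r'\le2^{j_r+3J_r+r+1}=o(2^{t_r})$$
such that $f_r:=\mathsf A_{N'_r}Z_r\to0$ almost surely.

*Passing to all $n$.* This is the argument of Maker's ergodic theorem [8]. Let $n$ be in stage $r$, and put $n'=n-L_n+1$, so that $\hat P_n=\nu_{n'}[B_n]$. Using (1) twice and $g_r\le\xi+2Z_r$, we get
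$$
\begin{aligned}
\|\hat P_n-\mathcal L(B_n)\|&\le\|\nu_{n'}[Y_r]-\mathcal L(Y_r)\|\\
&\le\mathsf A_{n'}g_r+2N_r/n'\\
&\le\xi+2\mathsf A_{n'}f_r+6N_r'/n' .
\end{aligned}
$$
The last term tends to $0$. For fixed $R$ and all $r\ge R$, we have $f_r\le\sup_{i\ge R}f_i$. Birkhoff's theorem therefore gives, almost surely,
$$\limsup_n\|\hat P_n-\mathcal L(B_n)\|\le\xi+2\,\mathbb E\sup_{i\ge R}f_i .$$
The expectation tends to $0$ as $R\to\infty$, by bounded convergence. Finally let $\xi\to0$ along a sequence.

**Proof of part 2.** Let $c\in\{\alpha,\beta\}$. Lemma 4 gives $\liminf c_m(\hat P_n)\ge c(m)$. It applies in case (a) because $q_\ell$ is injective on a finite $S$ for large $\ell$.

If $X$ is saturated, then $c_m(\hat P_n)\le\bar c=c(m)$. Otherwise, (P3) and part 1 give, almost surely,
$$c_m(\hat P_n)\le c_m(\mathcal L(B_n))+o(1)\le c(m)+o(1).\qquad∎$$

## 7. What cannot be done

The following category argument, in the spirit of Bailey's negative results [1], marks the limits of Theorem 1. A *positive chain* is a stationary binary Markov chain of some finite order with all transition probabilities positive.

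**Proposition 9.** *No tests $\tau_n:\{0,1\}^n\to\{0,1\}$ tend in probability to $0$ for every positive chain and to $1$ for every saturated ergodic binary process.*

*Proof.* Let $\mathcal M$ be the compact metrizable space of stationary binary laws, with the weak topology. The ergodic laws form a $G_\delta$ set, and the uniform laws on periodic orbits are dense [12]. Since $\mathcal M$ has no isolated points and there are finitely many orbits of each period, the orbits of least period at least $p$ are still dense, for every $p$.

On such an orbit, the phase is determined both by the past and by the future. By (3), $c(m)$ approaches $\bar c$ as $p\to\infty$. Also, $c(m)$ is lower semicontinuous on $\mathcal M$, by (P2) and the first paragraph of the proof of Lemma 4. So $\{c(m)>b\}$ is open and dense for every $b<\bar c$. The saturated ergodic laws therefore form a dense $G_\delta$ set.

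Positive chains are dense as well: mix any law with a small amount of the fair-coin law, and take the Markov chain with the same $k$-block distribution. If the tests existed, each open set
$$\{\mu:\ \mu(\tau_n=0)>1/2\text{ for some }n\ge N\}$$
would thus be dense. By Baire's theorem, some saturated ergodic law would lie in all of these sets, a contradiction. ∎

For a positive chain, all six coefficients decay geometrically. Moreover $c(1)<\bar c$, because the joint law of past and future has a density, relative to the product law, that is bounded away from $0$ and $\infty$. Proposition 9 therefore has three consequences on the class of stationary ergodic processes.

* No consistent estimator $\check c_n$ of $c(m)$ is always an eventual *upper* bound. Otherwise take $\tau_n=1\{\check c_n\ge\bar c\}$.
* No estimator $\check\alpha_n(\cdot)$ is consistent uniformly in the lag. Otherwise take $\tau_n=1\{\check\alpha_n(n)>1/8\}$.
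* Mixing, summability and geometric decay with unspecified constants cannot be consistently tested. By Corollary 2, every specified bound $c\le\gamma$ can.
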